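\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\me}{\mathrm{e}}
\newcommand{\mi}{\mathrm{i}}
\newcommand{\md}{\mathrm{d}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\sD}{\mathsf{D}}
\newcommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\newcommand{\jb}[1]{\langle #1\rangle}
\begin{document}
\title{A Volume-Independent Spectral Gap for\\ Interacting Bosonic Quantum Markov Semigroups}
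\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study open lattice systems of bosons whose generator is a Gaussian one plus an unbounded on-site interaction. The main example is the driven-dissipative Bose--Hubbard model. Assuming that losses prevail over gain and squeezing, we prove a spectral gap independent of the volume, in every dimension, as soon as one of three quantities is small: the interaction, the hopping, or the distance from equilibrium. The other two may be large. In the first case the rate can be taken arbitrarily close to the gap of the Gaussian part. The invariant state is unique and is reached in a time logarithmic in the volume and in the initial energy. It has a thermodynamic limit and decaying correlations. No detailed balance condition and no cutoff on the number of bosons are imposed.
\end{abstract}

\section{Introduction}

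The relaxation rate of a classical Ornstein--Uhlenbeck semigroup can be read off from its drift and diffusion matrices. This fact owes much of its use to its robustness: it is the starting point of estimates for interacting systems that do not deteriorate with the number of degrees of freedom.

In the non-commutative theory the linear case is now well understood. Fagnola, Poletti, Sasso and Umanit\`a \cite{FPSU} computed the GNS and KMS spectral gaps of a Gaussian quantum Markov semigroup (QMS). Wirth \cite{Wirth} proved their conjecture comparing the two gaps, and Li \cite{Li} studied the induced semigroups by second quantization. Liu, Wan and Wu \cite{LWW} identified the complete entropy decay rate with twice the GNS gap. The explicit formulae rest on the fact that a Gaussian QMS maps Weyl operators to multiples of Weyl operators. This is lost as soon as the bosons interact.

Here we treat the interacting case. Let $\Lambda\subset\mathbb Z^d$ be finite, let $a_x,a_x^\dagger$ ($x\in\Lambda$) be the annihilation and creation operators on the Fock space $\Gamma(\mathbb C^\Lambda)$, and put $n_x=a_x^\dagger a_x$. With $\cD[L]\rho=L\rho L^*-\frac12\{L^*L,\rho\}$, density matrices evolve by the semigroup $(T_t)_{t\ge0}$ generated by
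\begin{align}
\cL\rho&=-\mi[H,\rho]+\sum_{x}\left(\gamma_x^-\cD[a_x]\rho+\gamma_x^+\cD[a_x^\dagger]\rho\right),\label{eq:L}\\
H&=\sum_{x,y}\Big(\Omega_{xy}a_x^\dagger a_y+\frac{\kappa_{xy}}2a_x^\dagger a_y^\dagger+\frac{\overline{\kappa_{xy}}}2a_xa_y\Big)
+\sum_x\Big(\frac{\zeta_x}2a_x^\dagger+\frac{\overline{\zeta_x}}2a_x+u_x(n_x)\Big).\notag
\end{align}
The matrices $\Omega=\Omega^*$ and $\kappa=\kappa^T$ vanish when $x,y$ are neither equal nor nearest neighbours, $\gamma_x^\pm\ge0$, and the $u_x$ are real functions of polynomial growth. For $u=0$ the semigroup is Gaussian. For $u_x(n)=Un(n-1)/2$ it is the driven-dissipative Bose--Hubbard model, the standard description of an array of nonlinear cavities \cite{CC}. In that literature a dissipative phase transition is signalled by the closing of the gap \cite{MBBC}, and simulations indicate that this happens in two dimensions \cite{VMR}. We look for conditions that exclude it.

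\begin{definition}\label{def:gap}
A family of semigroups \eqref{eq:L}, on arbitrary finite volumes, has a \emph{uniform spectral gap} $g>0$ if there are $C,\theta>0$ such that each member has an invariant state $\rho_\infty$ and
\begin{equation}\label{eq:gap}
\norm{\tr_{\Lambda\setminus S}(T_t\rho-\rho_\infty)}_1\le C\,|S|\,\me^{-gt}\max_{x\in\Lambda}\tr(\rho\,\me^{\theta n_x})
\end{equation}
for all $S\subset\Lambda$, all $t\ge0$ and all states $\rho$.
\end{definition}

Some weight is needed on the right-hand side, since already in the Gaussian case a large coherent state takes a long time to relax. The name is justified by Corollary \ref{cor:cons}: on weighted trace class operators, the non-zero spectrum of $\cL$ lies in $\{\Re z\le-g\}$.

Our standing assumption, (H) below, says that the coefficients of the Gaussian part are bounded and that losses prevail. Under it we prove a uniform spectral gap in each of the following situations.
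\begin{itemize}
\item[(a)] The interaction is weak, for any given hopping and drive. The rate can be any number below a uniform lower bound on the GNS gap of the Gaussian part (Theorem \ref{thm:a} and Remark \ref{rem:gns}).
\item[(b)] The hopping is weak, for any given interaction and drive (Theorem \ref{thm:b}).
\item[(c)] The drives $\zeta,\kappa$ are weak and the ratios $\gamma_x^+/\gamma_x^-$ are nearly equal, for any given hopping and temperature. The threshold does not depend on the interaction at all (Theorem \ref{thm:c}).
\end{itemize}
In none of the three cases is the perturbation small in norm, because it is unbounded and grows with the volume. Moreover the invariant state is in general unknown, and the available propagation bounds for interacting bosons depend on the state.

For quantum spin systems, estimates uniform in the volume go back to Majewski and Zegarlinski \cite{MZ}; see \cite{BLMT} for a recent Dobrushin condition and \cite{CLMP} for consequences of rapid mixing. These results use bounded interactions. Rapid mixing of Gibbs samplers is proved in \cite{SMBB} for weakly interacting spins and fermions and for free bosons. For interacting bosons, generation theorems and moment bounds are given in \cite{GMR}, and gaps of Gibbs samplers with a fixed number of modes in \cite{BRS}. To our knowledge, a rate independent of the volume was not known for \eqref{eq:L} with interaction, hopping and drive all present.

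The proof reduces \eqref{eq:gap} to one finite-time estimate on how much the system remembers of a single site (Theorem \ref{thm:crit}). This criterion is in the spirit of the constructive criteria for classical particle systems \cite{MS}. It uses a weighted version of the quantum Wasserstein norm of \cite{DMTL}, with Lyapunov weights as in \cite{HM}. The slowly varying number operators and the truncation of the hopping are borrowed from work on bosonic light cones \cite{FLS,KS}, and the propagation estimate for bounded couplings is the usual one \cite{NVZ}. Case (c) needs a further argument, which combines the complete entropy decay of \cite{DH,LWW} with the decomposition of local unitary evolutions in \cite{HHKL}.

Our smallness thresholds are not explicit, and we make no claim about the GNS gap relative to the interacting invariant state.

Section \ref{sec:model} collects the a priori estimates and Section \ref{sec:crit} contains the criterion. Cases (a), (b) and (c) are proved in Sections \ref{sec:a}, \ref{sec:b} and \ref{sec:c}. Section \ref{sec:bh} specializes them to the Bose--Hubbard model. Three technical proofs are deferred to Appendices \ref{app:A}, \ref{app:B} and \ref{app:C}.

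\section{Quantum Markov semigroups of interacting bosons}\label{sec:model}

Let $|x|$ be the $\ell^1$ norm, $\jb x=1+|x|$ and $B_r(x)=\{y\in\Lambda:|y-x|\le r\}$. A \emph{bond} is a pair $b=\{x,y\}\subset\Lambda$ with $|x-y|=1$. We write
\[
\cL=\sum_x\cL_x-\mi\sum_b[H_b,\cdot\,],\qquad H_b=\Omega_{xy}a_x^\dagger a_y+\kappa_{xy}a_x^\dagger a_y^\dagger+\mathrm{h.c.},
\]
where $\cL_x$ acts on the site $x$ only. Put $N_B=\sum_{x\in B}n_x$ and $N=N_\Lambda$. Throughout, $\omega,\gamma>0$ are fixed and we assume
\begin{equation}\tag{H}
|\Omega_{xy}|,\ |\kappa_{xy}|,\ |\zeta_x|,\ \gamma_x^\pm\le\omega,\qquad
\gamma_x^--\gamma_x^+-2\sum_y|\kappa_{xy}|\ge2\gamma .
\end{equation}
The letters $C,c$ denote positive constants. They depend only on $d,\omega,\gamma$, on the exponent $\alpha$ introduced below, and on the data fixed in the statement being proved. They never depend on $\Lambda$.

A \emph{weight} is a function $w\ge1$ of the occupation numbers, and $\norm A_w=\norm{w^{1/2}Aw^{1/2}}_1$. For a channel $\Phi$ we write $\Phi^*w'\le Cw$ if $\tr(w'\Phi\rho)\le C\tr(w\rho)$ for all $\rho\ge0$. In that case
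\begin{equation}\label{eq:cp}
\norm{\Phi A}_{w'}\le C\norm A_w,
\end{equation}
because a completely positive map that does not increase the trace is a contraction. The three lines theorem gives
\begin{equation}\label{eq:interp}
\norm A_{w^s}\le\norm A_1^{1-s}\norm A_w^{s},\qquad0\le s\le1 .
\end{equation}
Both $\norm{XA}_1$ and $\norm{AX^*}_1$ are at most $\norm{Xw^{-1/2}}\norm A_w$. Every $A$ is a combination, with coefficients of modulus one, of four positive operators $\rho_i$ with $\sum_i\tr(w\rho_i)\le2\norm A_w$.

Let $R_BA=|0\rangle\langle0|_B\otimes\tr_BA$ be the channel that resets $B$ to the vacuum. It is a contraction for every weight that is increasing in each variable. We shall use that
\begin{equation}\label{eq:vac}
\Phi^*N_B\le\epsilon\, w\quad\Longrightarrow\quad\norm{(\id-R_B)\Phi A}_1\le4\sqrt\epsilon\,\norm A_w .
\end{equation}
By the singular value decomposition it is enough to check this for $A=|\xi\rangle\langle\xi'|$ with $\norm{w^{1/2}\xi}=\norm{w^{1/2}\xi'}=1$. Let $\Pi$ project onto the vacuum of $B$. Stinespring's theorem gives $\norm{\Pi^\perp\Phi A}_1,\norm{(\Phi A)\Pi^\perp}_1\le\sqrt\epsilon$, and $R_B$ fixes $\Pi(\Phi A)\Pi$. This proves \eqref{eq:vac}.

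Let $\cX_\theta$ be the Banach space of operators with $\norm A_{\me^{\theta N}}<\infty$, and let $\cE=\bigcup_{\theta>0}\cX_\theta$. The generator $\cL$ is bounded from $\cX_\theta$ to $\cX_{\theta'}$ whenever $\theta'<\theta$. Put
\[
\nu=\max_x\Big(\gamma_x^++\sum_y|\kappa_{xy}|+|\zeta_x|^2\Big).
\]

\begin{lemma}\label{lem:mom}
There are $\varepsilon,\theta_0\in(0,1]$, depending only on $d,\omega,\gamma$, with the following properties.
\begin{enumerate}
\item There is a strongly continuous semigroup of channels $T_t$ that preserves $\cE$ and satisfies $\frac{\md}{\md t}T_tA=\cL T_tA=T_t\cL A$ for $A\in\cE$.
\item Let $f:\Lambda\to(0,1]$ satisfy $f(y)\le\me^\varepsilon f(x)$ for neighbouring $x,y$, and put $N_f=\sum_xf(x)n_x$ and $|f|=\sum_xf(x)$. For $0<\theta\le\theta_0$,
\begin{equation}\label{eq:mom}
T_t^*\me^{\theta N_f}\le\me^{C\theta\nu|f|}\exp\big(\theta\me^{-\gamma t}N_f\big),\qquad T_t^*N_f\le\me^{-\gamma t}N_f+C\nu|f| .
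\end{equation}
\item For $0<\theta<\theta_0$, the semigroup is bounded and strongly continuous on $\cX_\theta$, and $T_t$ is compact there for $t>0$. For large $t$ it maps $\cX_\theta$ into $\cX_{\theta_0}$.
\end{enumerate}
\end{lemma}

The proof is in Appendix \ref{app:A}. Property 1 determines $T$ and justifies Duhamel's formula on $\cE$. The essential feature of \eqref{eq:mom} is that the exponent on the right decreases with time.

Take $f=\me^{-\varepsilon|\cdot-y|}$ and $K=\sum_{z\in\mathbb Z^d}\me^{-\varepsilon|z|}$, and set $n_z=0$ for $z\notin\Lambda$. By Jensen's inequality,
\begin{equation}\label{eq:loc}
T_t^*\me^{\theta n_y}\le C\exp\big(\theta\me^{-\gamma t}N_f\big)\le C\sum_{z\in\mathbb Z^d}\me^{-\varepsilon|z-y|}\exp\big(K\theta\me^{-\gamma t}n_z\big).
\end{equation}
Fix $\alpha\in(0,1/2]$. Put $q=d+1$, $\theta_1=\alpha\theta_0/K$, $\theta_2=\theta_1/(4K)$, $t_1=\max\{1,\gamma^{-1}\log(K/\alpha)\}$ and
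\[
w_x=\sum_{y\in\mathbb Z^d}\jb{x-y}^{-q}\,\me^{\theta_1n_y}.
\]
Then $w_y\le\jb{x-y}^qw_x$, and $\norm A_{w_x}<\infty$ implies $A\in\cE$. From \eqref{eq:loc} we obtain
\begin{align}
T_t^*\me^{\theta_2n_y}&\le Cw_y^{1/4}&&(t\ge0),\label{eq:M1}\\
T_t^*w_y^{1/\alpha}&\le Cw_y&&(t\ge t_1),\label{eq:M2}\\
\tr(w_yT_t\rho)&\le C\max_z\tr(\rho\,\me^{\alpha\theta_0n_z})&&(t\ge0).\label{eq:M3}
\end{align}
For \eqref{eq:M1}, use $\me^{\theta_2N_f}=(\me^{\theta_1N_f/K})^{1/4}\le Cw_y^{1/4}$. For \eqref{eq:M2}, use $w_y^{1/\alpha}\le C\sum_z\jb{y-z}^{-q}\me^{\theta_0n_z/K}$, together with the fact that the convolution of $\jb\cdot^{-q}$ with $\me^{-\varepsilon|\cdot|}$ is at most $C\jb\cdot^{-q}$.

The difference of two states that agree outside $x$ satisfies $\tr_xA=0$. The next lemma, proved in Appendix \ref{app:B}, says that such a difference cannot be detected far from $x$.

\begin{lemma}\label{lem:cone}
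If $\tr_xA=0$, $r\ge1$ is an integer and $0\le t\le\sqrt r$, then
\[
\norm{\tr_{B_r(x)}T_tA}_1\le C\me^{-cr^{1/4}}\norm A_{w_x}.
\]
\end{lemma}

\section{A criterion for the spectral gap}\label{sec:crit}

The memory of a single site at time $t$ is measured by
\[
\delta(t)=\sup\big\{\norm{T_tA}_1:\ x\in\Lambda,\ \tr_xA=0,\ \norm A_{w_x}\le1\big\}.
\]
Let $\pi:\Lambda\to(0,1]$ satisfy $\pi(y)\le\jb{x-y}^q\pi(x)$ for all $x,y$. For traceless $A$ put
\[
\tn A_\pi=\inf\Big\{\sum_x\pi(x)\norm{A_x}_{w_x}:\ A=\sum_xA_x,\ \tr_xA_x=0\Big\}.
\]
Let $y_1,y_2,\dots$ be any enumeration of $\Lambda$, and let $R_j$ reset the first $j$ sites. Then $A=\sum_j(\id-R_{\{y_j\}})R_{j-1}A$, and the $j$-th term has zero partial trace at $y_j$. Hence
\begin{equation}\label{eq:tel}
\tn A_\pi\le2\sum_j\pi(y_j)\norm{R_{j-1}A}_{w_{y_j}}.
\end{equation}

\begin{proposition}\label{prop:contr}
Let $p=5(d+2q)$. There are $C_0,c_0>0$, depending only on $d,\omega,\gamma,\alpha$, such that for $t\ge t_1$
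\[
\tn{T_tA}_\pi\le\eta(t)\tn A_\pi,\qquad\eta(t):=C_0\Big(t^p\,\delta(t)^{1-\alpha}+\me^{-c_0t^{5/4}}\Big).
\]
\end{proposition}
\begin{proof}
It suffices to show that $\tn{T_tA}_\pi\le\eta(t)\pi(x)$ when $\tr_xA=0$ and $\norm A_{w_x}=1$. Enumerate $\Lambda$ by non-decreasing distance from $x$. Let $y=y_j$, $r=|y-x|$ and $X=R_{j-1}T_tA$.

We always have $\norm X_1\le\delta(t)$. If $r>t^5+1$, then $R_{j-1}$ resets all of $B_{r-1}(x)$, and Lemma \ref{lem:cone} gives $\norm X_1\le C\me^{-cr^{1/4}}$. On the other hand, by \eqref{eq:cp} and \eqref{eq:M2},
\[
\norm X_{w_y^{1/\alpha}}\le C\norm A_{w_y}\le C(1+r)^q .
\]
By \eqref{eq:interp} it follows that $\pi(y)\norm X_{w_y}\le C\pi(x)(1+r)^{2q}\norm X_1^{1-\alpha}$. Insert this in \eqref{eq:tel} applied to $T_tA$. The sites with $r\le t^5+1$ contribute at most $C\pi(x)t^p\delta(t)^{1-\alpha}$, and the others at most $C\pi(x)\me^{-c_0t^{5/4}}$.
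\end{proof}

\begin{theorem}\label{thm:crit}
Fix $t_0\ge t_1$ and $g>0$. The semigroups satisfying {\rm(H)} and $\eta(t_0)\le\me^{-gt_0}$ have uniform spectral gap $g$, with $\theta=\alpha\theta_0$.
\end{theorem}
\begin{proof}
Let $\rho_0$ be the vacuum. By \eqref{eq:mom}, the time averages of $T_t\rho_0$ are bounded in $\cX_{\theta_0}$, hence relatively compact in trace norm. Any limit point $\rho_\infty$ is invariant, and $\tr(\rho_\infty\me^{\theta_0n_y})\le C$ by \eqref{eq:loc}.

Given $S$, take $\pi(y)=(1+\dist(y,S))^{-q}$, so that $\sum_y\pi(y)\le C|S|$. An operator with $\tr_xA_x=0$ and $x\notin S$ is annihilated by $\tr_{\Lambda\setminus S}$. Therefore $\norm{\tr_{\Lambda\setminus S}A}_1\le\tn A_\pi$.

Write $t=jt_0+s$ with $0\le s<t_0$. By Proposition \ref{prop:contr} and \eqref{eq:tel},
\[
\tn{T_t\rho-\rho_\infty}_\pi\le\me^{-gjt_0}\tn{T_s\rho-\rho_\infty}_\pi\le2\me^{-gjt_0}\sum_y\pi(y)\tr\big(w_y(T_s\rho+\rho_\infty)\big).
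\]
Now \eqref{eq:M3} gives \eqref{eq:gap}.
\end{proof}

For $\pi=1$ the norm $\tn\cdot_\pi$ dominates the trace norm, so $\delta(t)\le\eta(t)$ for $t\geq t_1$, and more generally $\delta(jt_0)\le\eta(t_0)^j$. Thus, if $\delta$ decays uniformly in the volume faster than $t^{-p/(1-\alpha)}$, it decays exponentially.

\begin{corollary}\label{cor:cons}
Under the assumptions of Theorem \ref{thm:crit} the following hold.
\begin{enumerate}
\item The invariant state is unique. On $\cX_\theta$, $0<\theta<\theta_0$, the spectrum of the generator consists of the simple eigenvalue $0$ and of eigenvalues with real part at most $-g$.
\item If $\tr(\rho N)\le E$ and $0<\epsilon<1$, then $\norm{T_t\rho-\rho_\infty}_1\le\epsilon$ for all $t\ge C\log\big(|\Lambda|(E+2)/\epsilon\big)$.
\item Let $S\subset\Lambda$ and let $r\ge1$ be an integer. Delete all bonds having an endpoint at distance more than $r+2$ from $S$, and let $\rho^{(r)}$ be the state reached from the vacuum at time $\sqrt r$. Then
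\[
\norm{\tr_{\Lambda\setminus S}(\rho_\infty-\rho^{(r)})}_1\le C|S|\me^{-cr^{1/4}}.
\]
\end{enumerate}
\end{corollary}

The marginal of $\rho^{(r)}$ on $S$ depends only on the coefficients near $S$. So if the coefficients are given on $\mathbb Z^d$ and the assumptions hold along a sequence $\Lambda\uparrow\mathbb Z^d$, the invariant states converge locally. If $S$ consists of two parts at distance more than $2r+5$, that marginal is a product state. Hence item 3 also gives decay of correlations.

\begin{proof}
1. By \eqref{eq:gap} with $S=\Lambda$ and by density, every state converges to $\rho_\infty$. The spectrum consists of eigenvalues because $T_t$ is compact. An eigenvector belongs to $\cX_{\theta_0}$. If it is traceless, split it into four positive operators and apply \eqref{eq:gap}: it decays like $\me^{-gt}$. Finally, $\cX_\theta$ is the direct sum of $\mathbb C\rho_\infty$ and the traceless operators.

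2. The state $\rho$ is within $\epsilon/2$ of a state supported on $\{N\le E'\}$, where $E'=C(E+2)/\epsilon^2$. By \eqref{eq:loc}, after time $\gamma^{-1}\log E'$ the latter state has $\me^{\theta_0n_y}$-moments bounded by $C$. Apply \eqref{eq:gap} from that time on.

3. Let $\rho'_s$ be the evolution of the vacuum without the deleted bonds, and let $t=\sqrt r$. Then
\[
T_t\rho_0-\rho'_t=-\mi\sum_{b\text{ deleted}}\int_0^tT_{t-s}[H_b,\rho'_s]\,\md s .
\]
For $b=\{y,z\}$, the operator $X=[H_b,\rho_s']$ has $\tr_bX=0$. It is therefore the sum of $(\id-R_{\{y\}})X$ and $R_{\{y\}}X$, which have zero partial trace at $y$ and at $z$ respectively. Their norms with weights $w_y,w_z$ are at most $C$, because $\tr(w_y^2\rho_s')\le C$ by \eqref{eq:loc}. Both $y$ and $z$ are at distance at least $r+2$ from $S$. By Lemma \ref{lem:cone}, the bond $b$ contributes at most $Ct\exp(-c\dist(b,S)^{1/4})$ to the marginal on $S$. Sum over $b$ and use \eqref{eq:gap} for $\rho_0$.
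\end{proof}

\section{The spectral gap for weak interaction}\label{sec:a}

Let $\cL_G$ be the Gaussian generator obtained by setting $u=0$. Its first moments evolve, up to a constant term, by the real linear operator
\[
(Yv)_x=-\tfrac12(\gamma_x^--\gamma_x^+)v_x-\mi(\Omega v)_x-\mi(\kappa\overline v)_x,\qquad v\in\mathbb C^\Lambda .
\]
It is orthogonally equivalent to the transpose of the drift $Z$ in \cite{FPSU}. Put $Q(v)=\sum_y(v_ya_y^\dagger-\overline{v_y}a_y)$. The canonical commutation relations give
\begin{equation}\label{eq:inter}
\cL_G[Q(v),X]=[Q(v),\cL_GX]+[Q(Yv),X],\qquad X\in\cE .
\end{equation}
This is the infinitesimal form of the covariance of a Gaussian QMS under displacements.

\begin{theorem}\label{thm:a}
Fix $k\ge0$, $K_0\ge1$ and $0<g<g_0$. There is $\lambda>0$ such that the semigroups satisfying {\rm(H)},
\[
\norm{\me^{tY}}\le K_0\me^{-g_0t}\quad(t\ge0),\qquad|u_x(n+1)-u_x(n)|\le\lambda(1+n)^k
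\]
have uniform spectral gap $g$.
\end{theorem}

\begin{remark}\label{rem:gns}
By (H), the condition on $Y$ always holds with $K_0=1$ and $g_0=\gamma$. It also holds, with $K_0=\omega/\gamma$, if $\cL_G$ has GNS spectral gap at least $g_0$.

Indeed, let $\mathbf S$ be the invariant covariance of $\cL_G$. By the main theorem of \cite{FPSU}, restricted to real vectors, $\me^{t\mathbf Z^T}\mathbf S\me^{t\mathbf Z}\le\me^{-2g_0t}\mathbf S$. The integral formula for $\mathbf S$ gives $\norm{\mathbf S}\le\omega/\gamma$, and the uncertainty relation gives $\norm{\mathbf S^{-1}}\le\norm{\mathbf S}$.

Conversely, \eqref{eq:inter} applied to the invariant state shows that the eigenvalues of $Y$ are eigenvalues of $\cL_G$. So the rate in Theorem \ref{thm:a} cannot in general exceed $g_0$.
\end{remark}

\begin{proof}[Proof of Theorem \ref{thm:a}]
Choose $\alpha$ with $(1-\alpha)g_0>g$. Let $\tr_xA=0$ and $\norm A_{w_x}=1$.

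We first write $A$ as a sum of commutators. Let $P_s=\me^{s\cD[a_x]}$ be the pure loss semigroup at $x$. Then $P_s^*w_x\le w_x$, $P_s^*n_x=\me^{-s}n_x$ and $R_{\{x\}}P_sA=0$. By \eqref{eq:vac} and \eqref{eq:interp}, $\norm{P_sA}_{w_x^{1/2}}\le C\me^{-s/4}$. Since $2\cD[a]X=[aX,a^\dagger]+[a,Xa^\dagger]$,
\[
A=-\int_0^\infty\cD[a_x]P_sA\,\md s=[a_x^\dagger,A_+]+[a_x,A_-],
\]
where $A_+=\frac12\int_0^\infty a_xP_sA\,\md s$ and $A_-=-\frac12\int_0^\infty(P_sA)a_x^\dagger\,\md s$. These satisfy $\norm{A_\pm}_{w_x^{1/4}}\le C$. It is therefore enough to estimate $T_t[Q(v),X]$ for a unit vector $v$ supported at $x$ and $\norm X_{w_x^{1/4}}\le1$.

Put $v_s=\me^{sY}v$. Since $Y$ is bounded and couples only neighbours, the exponential series gives $|v_s(y)|\le\me^{-|x-y|}$ for $|x-y|\ge C_1(1+s)$, if $C_1$ is large. For the remaining $y$ we use $|v_s(y)|\le K_0\me^{-g_0s}$. Increasing $C_1$ if necessary,
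\begin{equation}\label{eq:l1}
\sum_y\jb{x-y}^q|v_s(y)|\le C(1+s)^{q+d}\me^{-g_0s}.
\end{equation}
Let $H_u=\sum_yu_y(n_y)$. Differentiating $s\mapsto T_{t-s}[Q(v_s),T_sX]$ and using \eqref{eq:inter}, we find
\[
T_t[Q(v),X]=[Q(v_t),T_tX]-\mi\int_0^tT_{t-s}\big[[H_u,Q(v_s)],T_sX\big]\md s .
\]
By \eqref{eq:M1}, $\norm{T_sX}_{\me^{\theta_2n_y}}\le C\jb{x-y}^q$. The operators $a_y$ and $a_y^\dagger$ are bounded relative to $\me^{\theta_2n_y/2}$ with bound $C$. Their commutators with $H_u$ are bounded relative to the same operator with bound $C\lambda$. With \eqref{eq:l1} this gives
\[
\delta(t)\le C\big((1+t)^{q+d}\me^{-g_0t}+\lambda\big).
\]
Choosing first $t_0$ large and then $\lambda$ small, we get $\eta(t_0)\le\me^{-gt_0}$. Theorem \ref{thm:crit} applies.
\end{proof}

\section{The spectral gap for weak hopping}\label{sec:b}

From now on $\alpha=1/2$. We begin with a single site, where the interaction and the drives are arbitrary.

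\begin{lemma}\label{lem:one}
Let $P_t$ be a semigroup \eqref{eq:L} on one site satisfying {\rm(H)}, and let $0<\theta<\theta_0$. There are $C,c>0$, depending on $P$ and $\theta$, such that $\norm{P_tA}_1\le C\me^{-ct}\norm A_{\me^{\theta n}}$ for all traceless $A$.
\end{lemma}
\begin{proof}
On the traceless part of $\cX_\theta$ the operator $P_1$ is compact and power bounded. So we only have to exclude eigenvalues of modulus one.

If there is such an eigenvalue, the real or the imaginary part of an eigenvector is a traceless $A=A^*\ne0$ with $P_{k_j}A\to A$ for some $k_j\to\infty$. Let $A=\rho_+-\rho_-$ be its Jordan decomposition; both parts are non-zero. The non-increasing function $\norm{P_sA}_1$ is then constant. Hence $P_s\rho_+$ and $P_s\rho_-$ have orthogonal supports and are the Jordan parts of $P_sA$. In particular $P_{k_j}\rho_\pm\to\rho_\pm$. By \eqref{eq:mom} and density, every limit point at infinity of a positive orbit lies in $\cX_\theta$. Thus $\rho_\pm\in\cX_\theta$.

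Let $\rho\in\cE$ be positive and let $\Pi$ be a projection with $\tr(\Pi P_1\rho)=0$. With $G=-\mi H-\frac12(\gamma^-a^\dagger a+\gamma^+aa^\dagger)$ we have, in trace norm,
\[
P_h\rho=(1+hG)\rho(1+hG)^*+h\gamma^-a\rho a^\dagger+h\gamma^+a^\dagger\rho a+O(h^2).
\]
Apply the positive functional $\tr(\Pi P_{1-h}\,\cdot\,)$, divide by $h$ and let $h\downarrow0$. Since $\gamma^->0$, we get $\tr(\Pi P_1(a\rho a^\dagger))=0$.

By induction, $P_1(a^j\rho_\pm a^{\dagger j})$ is supported in the support of $P_1\rho_\pm$ for every $j$. A channel can produce orthogonal states only from orthogonal states. Hence, if $\psi_\pm$ are eigenvectors of $\rho_\pm$ with positive eigenvalue, $\langle a^j\psi_+,a^l\psi_-\rangle=0$ for all $j,l\ge0$.

The vectors $\psi_\pm$ lie in the domain of $\me^{\theta n/2}$, so the series $\me^{za}\psi_\pm$ converge in norm for all $z$. Therefore
\[
\langle\psi_+,\me^{za^\dagger-\overline za}\psi_-\rangle=\me^{-|z|^2/2}\langle\me^{\overline za}\psi_+,\me^{-\overline za}\psi_-\rangle=0,\qquad z\in\mathbb C .
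\]
This contradicts the irreducibility of the Weyl operators.
\end{proof}

\begin{theorem}\label{thm:b}
Fix $k\ge0$ and a one-site generator satisfying {\rm(H)}, with interaction $u$. There are $J_0,g>0$ such that the semigroups satisfying {\rm(H)} and the following conditions have uniform spectral gap $g$:
\begin{enumerate}
\item $|\Omega_{xy}|,|\kappa_{xy}|\le J_0$ for $x\ne y$;
\item at each site, $\Omega_{xx},\kappa_{xx},\zeta_x,\gamma_x^\pm$ differ from the fixed values by at most $J_0$, and $|u_x(n)-u(n)|\le J_0(1+n)^k$.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $\tr_xA=0$ and $\norm A_{w_x}=1$. Let $T'$ be obtained by deleting the bonds at $x$ and replacing $\cL_x$ by the fixed generator, whose semigroup we call $P$. Duhamel's formula and \eqref{eq:M1} give $\norm{T_tA-T_t'A}_1\le CJ_0t$. Since $T'$ factorizes, $\norm{T'_tA}_1\le\norm{(P_t\otimes\id)A}_1$.

Write $A=\sum_{j,l}|j\rangle\langle l|\otimes A_{jl}$ in the number basis at $x$. Then $\norm{A_{jl}}_1\le\me^{-\theta_1(j+l)/2}$ and $\sum_jA_{jj}=0$. Hence
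\[
A=\sum_{j,l}\big(|j\rangle\langle l|-\delta_{jl}|0\rangle\langle0|\big)\otimes A_{jl}.
\]
Lemma \ref{lem:one} with $\theta=\theta_1/2$ gives $\norm{(P_t\otimes\id)A}_1\le C\me^{-ct}$. Thus $\delta(t)\le C(\me^{-ct}+J_0t)$. Choose $t_0$ large and then $J_0$ small, so that $\eta(t_0)\le1/2$, and apply Theorem \ref{thm:crit}.
\end{proof}

\section{The spectral gap near equilibrium}\label{sec:c}

Let $\beta\in(0,\infty]$ and let $\sigma=(1-\me^{-\beta})\me^{-\beta n}$ be the one-site thermal state, which is the vacuum for $\beta=\infty$. If $\kappa=0$, $\zeta=0$ and $\gamma_x^+=\me^{-\beta}\gamma_x^-$, then $\sigma^{\otimes\Lambda}$ is invariant, whatever $\Omega$ and $u$ are. We consider generators with
\begin{equation}\label{eq:near}
|\kappa_{xy}|,\quad|\zeta_x|,\quad|\gamma_x^+-\me^{-\beta}\gamma_x^-|\ \le\ \nu_0\le1 .
\end{equation}

To bound $\delta(t)$ it is not enough that a large ball be nearly thermal, since information about its centre could survive in the correlations between the ball and its exterior. The next proposition, proved in Appendix \ref{app:C}, shows that the ball also decouples.

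\begin{proposition}\label{prop:dec}
Fix $\beta<\infty$ and assume {\rm(H)} and \eqref{eq:near}. Let $t\ge3$ be an integer and $B=B_{t^2}(x)$. For every state $\rho$,
\[
\norm{T_t\rho-\sigma^{\otimes B}\otimes\tr_BT_t\rho}_1\le C\big(\me^{-c\sqrt t}+t^{4d+3}\nu_0\big)\tr(w_x\rho).
\]
\end{proposition}

\begin{theorem}\label{thm:c}
Fix $\beta\in(0,\infty]$. There are $\nu_0,g>0$, depending only on $d,\omega,\gamma,\beta$, such that the semigroups satisfying {\rm(H)} and \eqref{eq:near}, with arbitrary interactions $u_x$, have uniform spectral gap $g$.
\end{theorem}
\begin{proof}
Let $\tr_xA=0$ and $\norm A_{w_x}=1$. Let $t\ge3$ be an integer and $B=B_{t^2}(x)$. Lemma \ref{lem:cone} gives $\norm{\tr_BT_tA}_1\le C\me^{-c\sqrt t}$.

If $\beta<\infty$, split $A$ into four positive operators and apply Proposition \ref{prop:dec} to each. This yields $\delta(t)\le C(\me^{-c\sqrt t}+t^{4d+3}\nu_0)$.

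If $\beta=\infty$, then $\nu\le C\nu_0$. The second inequality in \eqref{eq:mom}, with $f=\me^{-\varepsilon|\cdot-y|}$ and summed over $y\in B$, gives
\[
T_t^*N_B\le Ct^{2(d+q)}(\me^{-\gamma t}+\nu_0)\,w_x .
\]
By \eqref{eq:vac}, $\delta(t)\le C(\me^{-c\sqrt t}+t^{d+q}\sqrt{\nu_0})$.

In both cases we can choose $t_0$ large and then $\nu_0$ small so that $\eta(t_0)\le1/2$. No constant used here depends on $u$. Theorem \ref{thm:crit} concludes the proof.
\end{proof}

\section{The Bose--Hubbard case}\label{sec:bh}

Consider the homogeneous model
\[
H=-J\sum_{|x-y|=1}a_x^\dagger a_y+\sum_x\Big(-\Delta n_x+\frac U2n_x(n_x-1)+F(a_x+a_x^\dagger)\Big),
\]
with $\gamma_x^-=\gamma_0(\overline n+1)$ and $\gamma_x^+=\gamma_0\overline n$, where $\gamma_0>0$ and $\overline n\ge0$. Assumption (H) holds, locally uniformly in the parameters, for all their values. Theorems \ref{thm:a}, \ref{thm:b} and \ref{thm:c} apply in neighbourhoods of the points with $U=0$, $J=0$ and $F=0$ respectively.

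\begin{corollary}
In every dimension, there is a relatively open set of parameters $(U,J,F,\Delta,\gamma_0,\overline n)$, containing all points with $UJF=0$, on which the driven-dissipative Bose--Hubbard model has a uniform spectral gap. On this set all the conclusions of Corollary \ref{cor:cons} hold. If the other parameters are fixed, every $g<\gamma_0/2$ is a uniform spectral gap for $|U|$ small enough.
\end{corollary}

For $U=0$ all eigenvalues of $Y$ have real part $-\gamma_0/2$, so the last value is optimal. Points at which the gap closes with the volume cannot accumulate on any of the three hyperplanes. Whether such points exist elsewhere, as the simulations in \cite{VMR} suggest, is not decided by our results.

\appendix
\section{Proof of Lemma \ref{lem:mom}}\label{app:A}

Replace each $a_x$ by its compression to the span of $|0\rangle,\dots,|M\rangle$. This gives a generator $\cL^M$ and a semigroup $T^M$ on finite matrices. The compressed operators satisfy $a^\dagger a=n$ and $aa^\dagger\le n+1$.

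Put $V=\me^{\theta N_f}$ and $\theta_{(x)}=\theta f(x)$, so that $V^{-1/2}a_xV^{1/2}=\me^{\theta_{(x)}/2}a_x$. We estimate $V^{-1/2}(\cL^{M*}V)V^{-1/2}$ term by term. Functions of the $n_x$ in $H$ contribute nothing. The Kraus operators at $x$ contribute
\[
\gamma_x^-(\me^{-\theta_{(x)}}-1)n_x+\gamma_x^+(\me^{\theta_{(x)}}-1)a_xa_x^\dagger
\le\theta_{(x)}\big(-(\gamma_x^--\gamma_x^+-C\theta_0)n_x+2\gamma_x^+\big).
\]
A term $X+X^*$ of $H$ with $V^{-1/2}XV^{1/2}=\me^{s/2}X$ contributes $2\mi\sinh(s/2)(X-X^*)$. We bound it by means of $\pm\mi(X_1^*X_2-X_2^*X_1)\le X_1^*X_1+X_2^*X_2$.
\begin{itemize}
\item For the hopping on $\{x,y\}$ we have $|s|=|\theta_{(x)}-\theta_{(y)}|$. The contribution is at most $C\varepsilon(\theta_{(x)}n_x+\theta_{(y)}n_y)$.
\item For the pair terms $|s|=\theta_{(x)}+\theta_{(y)}$. Their total is at most
\[
(2+C\varepsilon+C\theta_0)\sum_{x,y}|\kappa_{xy}|\,\theta_{(x)}(n_x+1).
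\]
\item The linear term at $x$ contributes at most $\theta_{(x)}(\gamma n_x/2+C|\zeta_x|^2)$.
\end{itemize}
If $\varepsilon$ and $\theta_0$ are small, (H) now gives
\[
\cL^{M*}V\le\theta\,(-\gamma N_f+C\nu|f|)\,V .
\]
Let $\theta(s)=\theta\me^{-\gamma s}$ and $F(s)=T^{M*}_{t-s}\me^{\theta(s)N_f}$. Then $F'(s)\ge-C\nu|f|\theta(s)F(s)$. Integrating gives the first inequality in \eqref{eq:mom} for $T^M$. Its derivative at $\theta=0$ is the second.

Taking $f=1$, we see that $T^M$ is bounded in the norm of $\cX_{\theta_0}$, uniformly in $M$. Let $A$ be a finite matrix and $M'>M$. In
\[
T^{M'}_tA-T^M_tA=\int_0^tT^{M'}_{t-s}(\cL^{M'}-\cL^M)T^M_sA\,\md s
\]
the difference of the generators has polynomially bounded coefficients and involves only levels with $N\ge M-2$. So the right-hand side tends to zero as $M\to\infty$, locally uniformly in $t$.

The limit extends by density to a strongly continuous semigroup of channels. The bounds \eqref{eq:mom} pass to the limit by lower semicontinuity. So do the integrated forms of the two equations in item 1, first for finite matrices and then on $\cE$ by density.

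Strong continuity on $\cX_\theta$ follows from \eqref{eq:interp} for finite matrices, and in general by density. By \eqref{eq:mom}, $T_t$ maps $\cX_\theta$ boundedly into $\cX_{\theta'}$, where $\theta'=\min\{\theta\me^{\gamma t},\theta_0\}$. The embedding $\cX_{\theta'}\subset\cX_\theta$ is a norm limit of finite rank truncations, hence compact. This proves item 3. \qed

\section{Proof of Lemma \ref{lem:cone}}\label{app:B}

We first recall the Lieb--Robinson estimate in the form that we need. Consider a Heisenberg evolution $X_s$ generated by arbitrary one-site generators and by bounded bond Hamiltonians $H_b$.

Let $S$ be a site or a bond on which $X_0$ acts trivially. Let $\mathcal K$ be a bounded map that annihilates every operator acting trivially on $S$. If the bonds meeting $S$ are removed, the evolution is a contraction and preserves the set of such operators. Duhamel's formula therefore gives
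\[
\norm{\mathcal KX_t}\le\norm{\mathcal K}\sum_{b\cap S\ne\emptyset}\int_0^t\norm{[H_b,X_s]}\,\md s .
\]
This can be applied again with $\mathcal K=[H_b,\cdot\,]$, and each bond meets at most $4d$ bonds. Suppose that $X_0$ acts trivially within distance $r$ of $S$, and that the bonds in that region have norm at most $h$. After $r$ iterations,
\begin{equation}\label{eq:LR}
\norm{\mathcal KX_t}\le\norm{\mathcal K}\,\frac{(8dht)^r}{r!}\,\norm{X_0}.
\end{equation}
The same proof applies to time-dependent terms.

It suffices to prove the lemma for $T^M$, with constants independent of $M$. Indeed, if $\Pi_M$ projects onto $\{N\le M\}$, the finite matrices $(\id-R_{\{x\}})(\Pi_MA\Pi_M)$ converge to $A$ in $\norm\cdot_{w_x}$.

Let $m=\lceil r^{1/4}\rceil$. For each bond $b=\{y,z\}\subset B_r(x)$ replace $H_b$ by $\Pi_bH_b\Pi_b$, where $\Pi_b$ projects onto $\{n_y+n_z\le m\}$. Call the resulting semigroup $\widetilde T$. The new bond terms have norm at most $Cm$, and
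\begin{equation}\label{eq:trunc}
\norm{(H_b-\Pi_bH_b\Pi_b)(\me^{\theta_2n_y}+\me^{\theta_2n_z})^{-1/2}}\le C\me^{-cm}.
\end{equation}
By Duhamel's formula and \eqref{eq:M1},
\[
\norm{T^M_tA-\widetilde T_tA}_1\le Ct\,r^{d+q}\me^{-cm}\norm A_{w_x}.
\]
Let $X$ act trivially on $B_r(x)$, and let $\mathcal K=\id-R_{\{x\}}^*$. Since $R_{\{x\}}A=0$, \eqref{eq:LR} gives
\[
|\tr(X\widetilde T_tA)|=|\tr(A\,\mathcal K\widetilde T_t^*X)|\le2\,\frac{(Cmt)^r}{r!}\norm X\norm A_1 .
\]
As $mt\le2r^{3/4}$, the right-hand side is at most $C\me^{-r}\norm X\norm A_1$. The two estimates prove the lemma. \qed

\section{Proof of Proposition \ref{prop:dec}}\label{app:C}

Write $B_r=B_r(x)$, $L=3t^2+1$, $m=\lceil\sqrt t\rceil$ and $W=\tr(w_x\rho)$, which we may assume finite. We denote by $P(t)$ any quantity bounded by $Ct^C$.

\subsection*{Relative entropy}

For a finite set $I$ of modes and a state $\tau$ of $I$ and further systems, let
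\[
\sD_I(\tau)=D\big(\tau\,\|\,\sigma^{\otimes I}\otimes\tr_I\tau\big),
\]
where $D$ is the relative entropy. A \emph{thermal attenuator} is a one-site channel $\exp\big(s(\cD[a]+\me^{-\beta}\cD[a^\dagger])\big)$. It is realized by a beam splitter of transmissivity $\me^{-s(1-\me^{-\beta})}$ acting on the site and on an ancilla in the state $\sigma$, and this unitary commutes with $\sigma\otimes\sigma$. We use three known facts.
\begin{itemize}
\item[(E1)] $\sD_I$ does not increase under channels acting outside $I$. For disjoint $I,O$ the chain rule $\sD_{I\cup O}(\tau)=\sD_I(\tau)+\sD_O(\tr_I\tau)$ holds.
\item[(E2)] If thermal attenuators of transmissivity at most $\me^{-s}$ act on all modes of $I$, then $\sD_I$ is multiplied by at most $\me^{-s}$. For equal transmissivities this is in \cite[Section 3]{LWW}, and for one mode in \cite[Theorem 9]{DH}. The general case follows by data processing.
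\item[(E3)] If $\tr(\tau N_I^2),\tr(\tau'N_I^2)\le E$ with $E\ge1$, then
\[
\sD_I(\tau)\le C(|I|+E),\qquad|\sD_I(\tau)-\sD_I(\tau')|\le C|I|E\norm{\tau-\tau'}_1^{1/2}.
\]
Indeed, $\sD_I$ equals $\beta\tr(\tau N_I)-|I|\log(1-\me^{-\beta})$ minus the conditional entropy of $I$. The first bound follows because the entropy of $I$ is at most $C(|I|+E)$. The second follows from the Cauchy--Schwarz inequality and Winter's continuity bound for the conditional entropy under an energy constraint \cite[Lemma 17]{Winter}.
\end{itemize}

\subsection*{Step 1: a discrete evolution}

For a bond $b=\{y,z\}$ meeting $B_L$, let $\widetilde H_b$ be the hopping part of $H_b$, restricted to $\{n_y+n_z\le m\}$. It conserves $n_y+n_z$ and has norm at most $Cm$. For the other bonds, let $\widetilde H_b$ be the compression of $H_b$ to $\{n_y+n_z\le M\}$, with $M$ large. For a large integer $\ell$, let $\Phi$ be the channel that performs, in this order:
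\begin{itemize}
\item[(i)] at each $y\in B_L$, the thermal attenuator with $s=\gamma_y^-/\ell$, followed by the unitary $\exp\big(-\mi(\Omega_{yy}n_y+u_y(n_y))/\ell\big)$;
\item[(ii)] at each $y\notin B_L$, the channel $\me^{\cL_y/\ell}$;
\item[(iii)] the unitary $\exp(-\mi\sum_b\widetilde H_b/\ell)$.
\end{itemize}
Put $\rho_j=\Phi^j\rho$, and let $\widetilde\cL$ be the sum of the generators of these factors. On bounded subsets of any $\cX_\theta$, Taylor's formula gives $\Phi-T_{1/\ell}=\ell^{-1}(\widetilde\cL-\cL)+O(\ell^{-2})$ in trace norm. We telescope along the orbit $T_s\rho$ and use \eqref{eq:M1}, \eqref{eq:near} and the estimate \eqref{eq:trunc}. This gives
\begin{equation}\label{eq:step1}
\limsup_{M\to\infty}\limsup_{\ell\to\infty}\norm{T_t\rho-\rho_{t\ell}}_1\le Ct\,L^{d+q}(\me^{-cm}+\nu_0)W .
\end{equation}

The observable $N_{B_L}$ is changed only by the attenuators and by the truncated bonds leaving $B_L$. The generator $\mathcal G$ of each of these factors satisfies $\mathcal G^*(N_{B_L}+1)^2\le CL^dm(N_{B_L}+1)$. Initially $\tr(\rho N_{B_L}^2)\le P(t)W$. Hence
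\begin{equation}\label{eq:second}
\tr(\rho_jN_{B_L}^2)\le P(t)W,\qquad j\le t\ell .
\end{equation}
The same bound holds if some bonds are switched off during part of the evolution.

\subsection*{Step 2: factorization over one unit of time}

Fix $t\le r\le3t^2$ and put $I=B_{r-t}$. Dilate every one-site channel to a unitary acting on the site and on a fresh ancilla, using beam splitters in $B_L$. For $j\le\ell$, the first $j$ steps are then a unitary $\mathcal U_j$. It is the propagator, over a time at most one, of the bond Hamiltonians interlaced with one-site unitaries.

Let $H_\partial$ be the sum of the terms $\widetilde H_b$ over the bonds leaving $B_r$. If these are removed, the propagator factorizes as $\mathcal U_j^{\rm in}\otimes\mathcal U_j^{\rm out}$. The unitary $\mathcal U_j(\mathcal U_j^{\rm in}\otimes\mathcal U_j^{\rm out})^*$ is the time-ordered exponential of $H_\partial$ evolved with the factorized dynamics.

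Now remove also the bonds meeting $I$ from the evolution of $H_\partial$. The evolved operator then acts trivially on $I$ and its ancillas. The operator $H_\partial$ acts trivially on $B_{r-1}$, and a bond meeting $I$ lies in $B_{r-t+1}$. So, by Duhamel's formula and \eqref{eq:LR}, the removal changes the evolved operator by at most
\[
P(t)\,\frac{(Cm)^{t-2}}{(t-2)!}\le C\me^{-t}.
\]
Consequently there is a unitary $\mathcal V_j$, acting trivially on $I$ and its ancillas, such that
\begin{equation}\label{eq:fact}
\norm{\mathcal U_j-\mathcal V_j\,\mathcal U_j^{\rm in}}\le C\me^{-t}.
\end{equation}

\subsection*{Step 3: entropy balance}

Put $h_r(j)=\sD_{B_r}(\rho_j)$. Start from $\rho_i$, with $i+j\le t\ell$, and adjoin the ancillas. Let $\tau_j$ be the state obtained by applying $\mathcal U_j^{\rm in}$ and tracing out only the ancillas of $I$. Let $O$ consist of the sites of $B_r\setminus I$ together with all their ancillas. These ancillas start in the state $\sigma$, so $\sD_{I\cup O}(\tau_0)=h_r(i)$.

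To pass from $\tau_j$ to $\tau_{j+1}$ one applies attenuators on $I$ and then a unitary on $I\cup O$. The unitary commutes with $\sigma^{\otimes(I\cup O)}$ and so leaves $\sD_{I\cup O}$ unchanged. The attenuators do not change $\tr_I\tau_j$, and their transmissivities are at most $\me^{-c_\beta/\ell}$, where $c_\beta=2\gamma(1-\me^{-\beta})$. Put $s_\ell=1-\me^{-c_\beta/\ell}$. By (E1) and (E2),
\[
\sD_{I\cup O}(\tau_{j+1})\le\sD_{I\cup O}(\tau_j)-s_\ell\,\sD_I(\tau_j).
\]
Summing, and using $\sD_I\le\sD_{I\cup O}$,
\[
\sD_I(\tau_j)+s_\ell\sum_{j'<j}\sD_I(\tau_{j'})\le h_r(i).
\]

Apply $\mathcal V_j$ to $\tau_j$ and trace out the remaining ancillas. By (E1) this does not increase $\sD_I$. By \eqref{eq:fact}, the resulting state is within $C\me^{-t}$ of $\rho_{i+j}$. Its marginal on $I$ is that of $\tau_j$, so \eqref{eq:second} applies to both states. By (E3),
\[
h_{r-t}(i+j)\le\sD_I(\tau_j)+P(t)\me^{-t/2}W .
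\]
Since $\ell s_\ell\le c_\beta$, we conclude that for $j\le\ell$
\begin{equation}\label{eq:bal}
h_{r-t}(i+j)+s_\ell\sum_{j'<j}h_{r-t}(i+j')\le h_r(i)+\epsilon,\qquad\epsilon=P(t)\me^{-t/2}W .
\end{equation}

\subsection*{Step 4: iteration}

Let $2t\le r\le3t^2$. Apply \eqref{eq:bal} with radius $r-t$ and starting time $i+j'$, and drop the sum. This gives
\[
h_{r-2t}(i+\ell)\le h_{r-t}(i+j')+\epsilon,\qquad0\le j'\le\ell .
\]
Substituting into \eqref{eq:bal} with $j=\ell$, we obtain
\[
(1+\ell s_\ell)\,h_{r-2t}(i+\ell)\le h_r(i)+C\epsilon .
\]
For large $\ell$ we have $\ell s_\ell\ge c_\beta/2$. Iterate $t$ times, starting from $r=3t^2$ and $i=0$. Since $h_{3t^2}(0)\le P(t)W$ by (E3),
\[
h_{t^2}(t\ell)\le(1+c_\beta/2)^{-t}P(t)W+C\epsilon\le C\me^{-ct}W,
\]
uniformly in $M$ and in large $\ell$. By Pinsker's inequality and $W\ge1$,
\[
\norm{\rho_{t\ell}-\sigma^{\otimes B}\otimes\tr_B\rho_{t\ell}}_1\le C\me^{-ct}W .
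\]
Combining this with \eqref{eq:step1}, where $tL^{d+q}\le Ct^{4d+3}$, proves the proposition. \qed

\end{document}
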